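\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\mg}{\mathfrak g}
\newcommand{\ma}{\mathfrak a}
\newcommand{\mh}{\mathfrak h}
\newcommand{\mz}{\mathfrak z}
\newcommand{\mv}{\mathfrak v}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{{\rm L}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\Sym}{\mathrm{Sym}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lm}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}

\begin{document}

\title{Short proofs for metric Lie algebras of Killing type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of del Barco and Moroianu that, on several classes of metric Lie algebras, every conformal Killing symmetric tensor is a Killing tensor up to a multiple of the metric. The 2-step nilpotent case follows by taking traces over the complement of the center only. The 4-dimensional non-solvable case follows by straightening the Euler vector field near one complex null vector. The same arguments cover all unimodular Lie algebras of dimension 4.
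\end{abstract}

\maketitle

\section{Introduction}

A symmetric tensor on a Riemannian manifold can be viewed as a function on the tangent bundle which is polynomial on each fiber. It is a Killing tensor when this function is conserved by the geodesic flow, and a conformal Killing tensor when its derivative along the flow is divisible by the energy. We refer to \cite{HMS} for the general theory.

Adding a multiple of the metric to a Killing tensor always gives a conformal Killing tensor. Del Barco and Moroianu \cite{dBM} say that a metric Lie algebra is {\em of Killing type} if all left-invariant conformal Killing tensors on the corresponding Lie group arise in this way from left-invariant tensors. They proved the following result.

\begin{teo}[\cite{dBM}]\label{teo:main}
A Lie algebra $\mg$ with a positive definite metric $g$ is of Killing type in each of the following cases:
\begin{enumerate}
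\item $\mg$ is $2$-step nilpotent;
\item $\mg$ is an orthogonal direct sum of two ideals, one of which is abelian and non-zero;
\item $\dim\mg\le 3$;
\item $\dim\mg=4$ and $\mg$ is not solvable;
\item $\dim\mg=4$ and $[\mg,\mg]$ has dimension $1$.
\end{enumerate}
\end{teo}

The abstract of \cite{dBM} describes case (2) as having an abelian factor, without mentioning orthogonality. The statement proved there, \cite[Proposition 4.5]{dBM}, assumes it, and so do we. Numbered references to \cite{dBM} follow the arXiv version.

The difficulty lies in (1) and (4). In \cite{dBM}, case (1) is obtained by showing that the divergence of a trace-free conformal Killing tensor is a symmetrized derivative, through two inductions on its iterated partial traces. Case (4) requires the classification of the Killing tensors on 3-dimensional simple Lie algebras, followed by the recursive construction of two sequences of auxiliary tensors. The purpose of this note is to replace each of these arguments by a single observation.

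In Section 2 we show that any tensor can be made trace-free {\em along a prescribed non-zero subspace} by subtracting a multiple of the metric. If this partial trace commutes with the symmetrized derivative, then a conformal Killing tensor normalized in this way is already Killing. This gives (1) in Section 3 and (2) in Section 4. Section 4 also contains a condensed proof of a criterion from \cite{dBM}, which yields (3) in Section 5.

In Section 6 we use the metric and the known Killing tensors as holomorphic coordinates near one of their common complex zeros. On the null cone, a conformal Killing tensor is then a power series in the known Killing tensors, and homogeneity forces this series to be a polynomial. This gives (4). We then prove (5), in any dimension, and observe that all 4-dimensional unimodular Lie algebras are of Killing type. These include the oscillator algebra and its split form with arbitrary metrics, which were left open in \cite{dBM}. No result of \cite{dBM} is assumed.

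\section{Conformal Killing tensors and partial traces}

\subsection{Left-invariant tensors as polynomials}

Let $(\mg,g)$ be a metric Lie algebra with orthonormal basis $\{e_1,\ldots,e_n\}$. The left-invariant symmetric tensors on a corresponding Lie group form the algebra $\Sym^*\mg=\R[e_1,\ldots,e_n]$. We regard its elements as polynomial functions on $\mg$, or on $\mg\otimes\C$, a vector $y$ being the function $g(y,\cdot)$. The metric is represented by $\LL:=\sum e_i^2$.

The symmetrized covariant derivative $\dd K:=\sum e_i\cdot\nabla_{e_i}K$ is a derivation of $\Sym^*\mg$. Koszul's formula gives $g(\nabla_xy,x)=g([x,y],x)$, that is,
\begin{equation}\label{eq:d}
\dd y=\sum_{i=1}^n e_i\cdot[e_i,y]\qquad\mbox{for all }y\in\mg
\end{equation}
(see also \cite[Section 3]{BdBM}). Thus $\dd$ is the derivative along the {\em Euler vector field} $X(x):=\ad_x^*x$. Since $g(X(x),x)=0$, we have $\dd\LL=0$.

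\begin{defi}
A tensor $K\in\Sym^p\mg$ is {\em Killing} if $\dd K=0$, and {\em conformal Killing} if $\LL$ divides $\dd K$. The metric Lie algebra $(\mg,g)$ is {\em of Killing type} if every conformal Killing tensor is congruent modulo $\LL$ to a Killing tensor.
\end{defi}

As $\dd(\LL R)=\LL\,\dd R$, the conformal Killing condition depends only on the class of $K$ modulo $\LL$.

We extend $g$ to $\Sym^*\mg$ by declaring the monomials $e^\alpha$ to be orthogonal, with $|e^\alpha|^2=\alpha!$. Multiplication by $e_i$ is then adjoint to $\partial_i:=\partial/\partial e_i$. Endomorphisms of $\mg$ act on $\Sym^*\mg$ as derivations. The skew-symmetric ones act as linear combinations of the operators $e_i\partial_j-e_j\partial_i$, which are skew-symmetric.

\subsection{Partial traces}

For a subspace $V\subset\mg$, choose the basis so that $e_1,\ldots,e_m$ span $V$, and consider the mutually adjoint operators
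\[
\LL_V:=\sum_{i=1}^m e_i^2,\qquad \Lambda_V:=\sum_{i=1}^m\partial_i^2 .
\]
The next lemma is a variant of Fischer's decomposition \cite{Fi}. Closely related variants appear in the study of the Dirichlet problem on quadrics \cite{AGV}.

\begin{lm}\label{lm:fischer}
If $V\ne0$, every $K\in\Sym^p\mg$ can be written uniquely as $K=H+\LL R$ with $R\in\Sym^{p-2}\mg$ and $\Lambda_VH=0$.
\end{lm}

\begin{proof}
We must solve $\Lambda_V(\LL R)=\Lambda_VK$, so it suffices to show that the endomorphism $R\mapsto\Lambda_V(\LL R)$ of the finite-dimensional space $\Sym^{p-2}\mg$ is injective. Let $R\neq0$, and let $R'$ be its component of highest degree in $e_1,\ldots,e_m$. The component of $\Lambda_V(\LL R)$ of that same degree is $\Lambda_V(\LL_VR')$. It is non-zero, because its scalar product with $R'$ is $|\LL_VR'|^2>0$.
\end{proof}

\begin{pro}\label{pro:commute}
If $\dd$ commutes with $\Lambda_V$ for some subspace $V\ne0$, then $(\mg,g)$ is of Killing type.
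\end{pro}

\begin{proof}
Let $K$ be conformal Killing and write $K=H+\LL R$ with $\Lambda_VH=0$. Then $\dd H$ is a multiple of $\LL$, and $\Lambda_V\dd H=\dd\Lambda_VH=0$. The uniqueness in Lemma \ref{lm:fischer} gives $\dd H=0$.
\end{proof}

\section{The 2-step nilpotent case}

Let $\mg$ be 2-step nilpotent, with center $\mz$, and let $\mv:=\mz^\perp\neq0$. As in \cite{Eb}, each $z\in\mz$ defines a skew-symmetric endomorphism $j(z)$ of $\mv$ by $g(j(z)x,y)=g(z,[x,y])$. We extend it by zero on $\mz$.

\begin{teo}\label{teo:nilp}
If $\mg$ is $2$-step nilpotent, then $(\mg,g)$ is of Killing type.
\end{teo}

\begin{proof}
Let $\{z_k\}$ be an orthonormal basis of $\mz$. Then
\[
\dd=-\sum_k z_k\cdot j(z_k),
\]
since both sides are derivations and they agree on $\mg$ by \eqref{eq:d}. The Laplacian $\Lambda_\mv$ commutes with the infinitesimal rotations $j(z_k)$ of $\mv$, and with multiplication by $z_k$. Hence it commutes with $\dd$, and Proposition \ref{pro:commute} applies.
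\end{proof}

\section{Extensions of Lie algebras}

Case (2) of Theorem \ref{teo:main} is another instance of the same principle.

\begin{pro}\label{pro:factor}
If $\mg=\ma\oplus\mh$ is an orthogonal direct sum of ideals, with $\ma\neq0$ abelian, then $(\mg,g)$ is of Killing type.
\end{pro}

\begin{proof}
By \eqref{eq:d}, $\dd\ma=0$ and $\dd\mh\subset\Sym^2\mh$. So the operator $\dd$ involves only the variables of $\mh$, and commutes with $\Lambda_\ma$.
\end{proof}

The following criterion is a reformulation of the first assertion of \cite[Proposition 4.1]{dBM}. The proof is the one given there, in condensed form.

\begin{pro}\label{pro:hyper}
Let $u\in\mg$ be a unit vector and $E:=u^\perp\neq0$. If $\dd e\in u\cdot E$ for all $e\in E$, then $(\mg,g)$ is of Killing type.
\end{pro}

\begin{proof}
Write $\dd e=u\cdot De$ with $D\in\End(E)$, so that $\dd=u\cdot D$ on $\Sym^*E$. Let $q:=\frac12D\LL_E$, which is the quadratic form $g(Dx,x)$ on $E$. From $\dd(u^2+\LL_E)=0$ we get $\dd u=-q$.

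Let $K$ be conformal Killing of degree $p\ge1$. Reducing modulo $\LL=u^2+\LL_E$, we may assume that $K=P+uT$ with $P\in\Sym^pE$ and $T\in\Sym^{p-1}E$. Then
\[
\dd K-\LL\, DT=u\,DP-(qT+\LL_E\,DT).
\]
The left-hand side is a multiple of $\LL$ and the right-hand side has degree at most one in $u$, so both vanish. Hence $\dd K=\LL\,DT$ and
\begin{equation}\label{eq:T}
qT+\LL_E\,DT=0 .
\end{equation}
It remains to prove that $DT=0$, and we may assume $T\ne0$.

First, $q=c\LL_E$ for some $c\in\R$. This is obvious if $\dim E=1$. Otherwise $\LL_E$ is irreducible over $\R$. Writing $T=\LL_E^kT_0$ with $T_0$ not divisible by $\LL_E$ turns \eqref{eq:T} into $(2k+1)qT_0+\LL_E\,DT_0=0$, so $\LL_E$ divides $q$.

Now \eqref{eq:T} reads $DT=-cT$. Since $D-c\,\Id$ is skew-symmetric, we also have $g(DT,T)=c(p-1)|T|^2$. Therefore $cp=0$, and $DT=0$.
\end{proof}

\begin{cor}\label{cor:almost}
If $\mg$ has a non-zero abelian ideal $E$ of codimension $1$, then $(\mg,g)$ is of Killing type.
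\end{cor}

\begin{proof}
If $u\perp E$ is a unit vector, \eqref{eq:d} gives $\dd e=u\cdot[u,e]\in u\cdot E$ for all $e\in E$.
\end{proof}

\section{Dimensions two and three}

We recall Milnor's description \cite[\S4]{Mi} of a unimodular bracket on an oriented Euclidean 3-space. Any bracket has the form $[x,y]=N(x\times y)$ for an endomorphism $N$. The trace of $y\mapsto N(x\times y)$ vanishes for all $x$ exactly when $N$ is symmetric. In that case, every positively oriented orthonormal basis with $Ne_i=\lambda_ie_i$ satisfies
\begin{equation}\label{eq:milnor}
[e_j,e_k]=\lambda_ie_i .
\end{equation}
Here and below, $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$.

\begin{pro}\label{pro:dim3}
If $\dim\mg\le3$, then $(\mg,g)$ is of Killing type.
\end{pro}

\begin{proof}
Unimodular Lie algebras of dimension at most 2 are abelian, so they have $\dd=0$. If $\mg$ is not unimodular, the kernel of $x\mapsto\tr\ad_x$ is a unimodular ideal of codimension 1. It is therefore abelian, and Corollary \ref{cor:almost} applies. If $\mg$ is unimodular of dimension 3, then \eqref{eq:d} and \eqref{eq:milnor} give $\dd e_i=(\lambda_j-\lambda_k)e_je_k$, and Proposition \ref{pro:hyper} applies with $u=e_1$.
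\end{proof}

\section{Dimension four}

\subsection{The non-solvable case}

We start with a criterion which can be checked at a single point. In its application, this point will span a complex line invariant under $X$. The idea of studying first integrals along such lines is classical; see Yoshida \cite{Yo}.

\begin{pro}\label{pro:point}
Let $n=\dim\mg\ge3$ and let $F_1,\ldots,F_{n-2}$ be Killing tensors of degrees $p_1,\ldots,p_{n-2}\geq1$. Suppose that $\LL,F_1,\ldots,F_{n-2}$ have a common zero $v\in\mg\otimes\C$ at which their differentials are linearly independent and $X(v)\ne0$. Then every conformal Killing tensor is congruent modulo $\LL$ to a polynomial in $F_1,\ldots,F_{n-2}$. In particular, $(\mg,g)$ is of Killing type.
\end{pro}

\begin{proof}
Write $F=(F_1,\ldots,F_{n-2})$ and choose $w\in\mg$ with $(\dd w)(v)\neq0$. The differentials of $\LL$ and $F$ at $v$ annihilate $X(v)$, while that of $w$ does not. So $(\LL,F,w)$ are holomorphic coordinates on a small polydisc around $v$, and there $X=(\dd w)\,\partial/\partial w$.

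Let $K$ be conformal Killing of degree $p$. On the slice $\{\LL=0\}$ of the polydisc we have $\partial K/\partial w=0$, so $K=\varphi(F)$ there, where $\varphi$ is a convergent power series centered at $F(v)=0$. Since the cone $\{\LL=0\}$ is invariant under dilations, homogeneity gives
\[
\varphi(s^{p_1}F_1,\ldots,s^{p_{n-2}}F_{n-2})=s^p\varphi(F)
\]
for $s$ close to $1$ and $F$ close to $0$. Thus $\varphi$ contains only monomials of weighted degree $p$, and so it is a polynomial.

The polynomial $K-\varphi(F)$ vanishes on a non-empty open subset of the complex cone $\{\LL=0\}$. As $n\ge3$, $\LL$ is irreducible over $\C$, so it divides $K-\varphi(F)$. Taking real parts of the coefficients ends the proof.
\end{proof}

\begin{pro}\label{pro:center}
If $\mg$ is unimodular of dimension $4$ and has non-trivial center, then $(\mg,g)$ is of Killing type.
\end{pro}

\begin{proof}
Let $t$ be a central unit vector. The quotient $\mg/\R t\simeq t^\perp$ is unimodular, so on $t^\perp$ the bracket of $\mg$ reads
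\[
[x,y]=N(x\times y)+g(a,x\times y)\,t,
\]
with $N$ symmetric and $a\in t^\perp$. In an eigenbasis as in \eqref{eq:milnor} we have $[e_j,e_k]=m_i:=\lambda_ie_i+a_it$, and \eqref{eq:d} becomes
\begin{equation}\label{eq:gyro}
\dd t=0,\qquad \dd e_i=m_je_k-m_ke_j .
\end{equation}

If $N$ has a multiple eigenvalue, we choose $e_1$ in the corresponding eigenspace and orthogonal to $a$. Then $m_1=\lambda_1e_1$, so $\dd e_2=e_1(m_3-\lambda_1e_3)$ and $\dd e_3=e_1(\lambda_1e_2-m_2)$. Hence Proposition \ref{pro:hyper} applies with $u=e_1$.

Suppose now that the $\lambda_i$ are distinct. The Casimir element
\[
C:=\sum_i\left(\lambda_ie_i^2+2a_i\,t\,e_i\right)
\]
is Killing, since $\dd C=2\sum m_i(m_je_k-m_ke_j)=0$. Let $v:=\sum v_ie_i$, where the non-zero complex numbers $v_i$ satisfy $v_i^2=\lambda_j-\lambda_k$. Then $\LL$, $C$ and $t$ vanish at $v$. Their gradients there are $2v$, $2Nv+2g(a,v)t$ and $t$, which are independent because $v$ is not an eigenvector of $N$. Finally, \eqref{eq:gyro} gives $X(v)=v_1v_2v_3\,v\neq0$. Hence Proposition \ref{pro:point} applies with $F=(C,t)$.
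\end{proof}

\begin{cor}\label{cor:nonsolv}
If $\mg$ is non-solvable of dimension $4$, then $(\mg,g)$ is of Killing type.
\end{cor}

\begin{proof}
There are no semisimple Lie algebras of dimension 1, 2 or 4. By Levi's theorem, $\mg$ is thus a semidirect product of a simple 3-dimensional Lie algebra with a line, on which it necessarily acts trivially. So $\mg$ is unimodular and has non-trivial center.
\end{proof}

\subsection{The solvable case}

In view of Theorem \ref{teo:nilp}, the last case needs no restriction on the dimension.

\begin{pro}\label{pro:derived}
If $[\mg,\mg]$ has dimension $1$, then $(\mg,g)$ is of Killing type.
\end{pro}

\begin{proof}
Let $z$ span $[\mg,\mg]$. If $z$ is central, then $\mg$ is 2-step nilpotent. Otherwise $[w,z]=z$ for some $w$, and the centralizer $E$ of $z$ is an ideal of codimension 1. For $x,y\in E$ we have
\[
[x,y]=[w,[x,y]]=[[w,x],y]+[x,[w,y]]=0,
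\]
so Corollary \ref{cor:almost} applies.
\end{proof}

Theorem \ref{teo:main} is now proved: its five cases follow, in order, from Theorem \ref{teo:nilp}, Propositions \ref{pro:factor} and \ref{pro:dim3}, Corollary \ref{cor:nonsolv} and Proposition \ref{pro:derived}.

By a theorem of Farnsworth and Kerr \cite{FK}, a 4-dimensional unimodular real Lie algebra has an abelian ideal of codimension 1 or a non-trivial center. Corollary \ref{cor:almost} and Proposition \ref{pro:center} therefore give one more result.

\begin{cor}
Every unimodular metric Lie algebra of dimension $4$ is of Killing type.
\end{cor}

It follows that orthogonality can be dropped from case (2) in dimension 4. Indeed, if $\dim\mh=3$, then $\R\oplus\mh$ is unimodular or has an abelian ideal of codimension 1. We do not know whether it can be dropped in higher dimensions. The question raised in \cite{dBM}, whether all metric Lie algebras are of Killing type, is not settled here either.

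\end{document}
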